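# Least-energy solutions of the pure Neumann Lane–Emden equation in dimension three and beyond the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $-\Delta u=|u|^{p-1}u$, $\partial_\nu u=0$, has a least-energy solution in every smooth bounded domain of $\mathbb R^N$, $N\ge3$, for the critical exponent and for all slightly supercritical exponents. This answers the three-dimensional question left open by Comte and Knaap and, for smooth domains, a question of Pistoia, Saldaña and Tavares. We also determine when subcritical least-energy solutions converge at the critical exponent. In the three-dimensional ball they do not: they form one boundary bubble at an explicit rate, and the least energy jumps.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain. Put $p_*=\frac{N+2}{N-2}$ and $2^*=p_*+1$. For $p>1$ consider
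$$-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{$P_p$}$$
A *solution* is a solution in $C^2(\overline\Omega)$. For $p\le p_*$ every weak $H^1$ solution is of this kind. Write
$$E(u)=\int_\Omega|\nabla u|^2,\qquad E_p=\inf\{E(u):u\ne0\text{ solves }(P_p)\},$$
with $\inf\emptyset=\infty$. The action of a solution is $\frac{p-1}{2(p+1)}E(u)$, so the level $L_p$ of [ST] equals $\frac{p-1}{2(p+1)}E_p$. A *least-energy solution* is one that attains $E_p$.

For $1<p\le p_*$ and nonconstant $v\in H^1(\Omega)$ set
$$Q_p(v)=\frac{E(v)}{\min_{t\in\mathbb R}\|v-t\|_{p+1}^2},\qquad \Lambda_p=\inf Q_p,\qquad Q=Q_{p_*},\quad \Lambda=\Lambda_{p_*}.$$
This $\Lambda_p$ is the nonlinear eigenvalue of [ST]. Let $S$ be the Sobolev constant of $\mathbb R^N$, and put
$$\Sigma=2^{-2/N}S,\qquad A=\Sigma^{N/2}=\tfrac12S^{N/2}.$$
Thus $A$ is the energy of half a bubble. For $N=3$ let $U(x)=(1+|x|^2/3)^{-1/2}$ and $U_\varepsilon=\varepsilon^{-1/2}U(\cdot/\varepsilon)$. Then $-\Delta U=U^5$ and
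$$\int_{\mathbb R^3_+}U^6=A=\frac{3\sqrt3\,\pi^2}{8},\qquad m:=\int_{\mathbb R^3_+}U^5=2\sqrt3\,\pi .$$

### Previous results

- For $N\ge4$, Comte and Knaap [CK2] solved $(P_{p_*})$ in every smooth bounded domain. Saldaña and Tavares [ST] proved, for $N\geq4$, that $\Lambda$ is attained and that least-energy solutions converge along subsequences as $p\nearrow p_*$. Extensions to systems are in [PScT, SST].
- For $N=3$ and $p=5$, solutions were known in domains with a plane of symmetry [CK1]. Existence in general domains was left open in [CK2, p. 1135] and in [ST]. As noted in [ST], existence of a least-energy solution was unknown even in the ball.
- For $p$ slightly above $p_*$ and $N\ge4$, Pistoia, Saldaña and Tavares [PSaT] constructed concentrating solutions in balls and other symmetric domains. They stated existence without symmetry as an open question. Annuli have radial solutions for every $p>1$ [ST].
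- If the optimal $t$ in $Q$ is replaced by the mean of $v$, the infimum is attained for all $N\ge3$ (Girão and Weth [GW]). That problem has a different Euler–Lagrange equation.

### New results

**Theorem 1.** Let $N\ge3$ and let $\Omega$ be any smooth bounded domain. There is $\delta>0$ such that $(P_p)$ has a least-energy solution for every $p\in[p_*,p_*+\delta]$. All these solutions are uniformly bounded in $C^{2,\gamma}(\overline\Omega)$, $0<\gamma<1$. If $N=3$, then $E_5<2A$.

**Theorem 2.** Let $N\ge3$, and let $u_p$ denote any least-energy solution of $(P_p)$.

(a) Suppose $\Lambda$ is attained. Then $E_p\to E_{p_*}=\Lambda^{N/2}$ as $p\to p_*$ from either side. Along subsequences, $u_p$ converges in $C^{2,\gamma}(\overline\Omega)$ to a least-energy solution of $(P_{p_*})$.

(b) Suppose $\Lambda$ is not attained. Then $N=3$, $\Lambda=\Sigma$, and
$$\lim_{p\nearrow5}E_p=A<E_5<2A .$$
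As $p\nearrow5$, there are $\xi_p\in\partial\Omega$ and $\varepsilon_p\to0$ such that, up to the sign of $u_p$, we have $u_p-U_{\varepsilon_p}(\cdot-\xi_p)\to0$ in $H^1(\Omega)$. Moreover,
$$\lim_{p\nearrow5}\,(5-p)\,\|u_p\|_\infty^{6/5}=\frac{32}{\pi}\Big(\frac{2\sqrt3\,\pi}{|\Omega|}\Big)^{1/5}. \tag{1.1}$$

**Theorem 3.** A ball $B\subset\mathbb R^3$ falls under (b). In particular, every nonconstant $v\in H^1(B)$ satisfies
$$\int_B|\nabla v|^2>\tfrac34\pi^{4/3}\min_{t\in\mathbb R}\|v-t\|_6^2,$$
and the constant is sharp. Sufficiently thin prolate ellipsoids in $\mathbb R^3$ fall under (a).

So the existence of least-energy solutions proved in [ST] extends to $N=3$ and past $p_*$. In contrast, the hypothesis $N\ge4$ in the attainment and convergence statements of [ST] cannot be dropped. We do not claim right-continuity of $E_p$ at $p=5$ in case (b).

### Method

For $N=3$, boundary curvature lowers the quotient of a bubble by an amount of order $\varepsilon|\log\varepsilon|$. Subtracting the optimal constant raises it by the larger amount $\varepsilon^{3/5}$, so the usual minimization argument fails. For two bubbles of opposite signs this loss almost cancels, which gives a mountain pass below energy $2A$. The same $\varepsilon^{3/5}$ term appears in a Pohozaev identity and excludes one-bubble blow-up when $p\ge5$.

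We use several classical ideas: the curvature expansion of Adimurthi–Mancini and Wang [AM, W], bubble extraction as in Lions and Struwe [L, St], Pacard's monotonicity formula [P], and the Pohozaev approach to blow-up rates of Brezis–Peletier and Han [BP, H].

## 2. Preliminaries

The letters $c,C$ denote positive constants, and $\bar u$ is the mean of $u$. We use the following known facts.

**(F1)** (Cherrier [Ch].) If $w_n\rightharpoonup0$ in $H^1(\Omega)$, then $\Sigma\|w_n\|_{2^*}^2\le E(w_n)+o(1)$.

**(F2)** ([CK2, Lemma 2.2]; see [ST, §3].) If $N\ge4$, then $\Lambda<\Sigma$.

**(F3)** Let $D$ be $\mathbb R^3$ or a half-space. Let $0\ne V\in L^6(D)$ solve $-\Delta V=V^5$ weakly with the Neumann condition, and suppose $\int_D|\nabla V|^2<2A$. Then $D$ is a half-space and $V=\pm U_\varepsilon(\cdot-\xi)$ with $\xi\in\partial D$.

Indeed, after even reflection the energy on $\mathbb R^3$ is below $2S^{3/2}$. Each nonzero part $V^\pm$ has energy at least $S^{3/2}$. So $V$ has one sign, and the classification of Caffarelli, Gidas and Spruck [CGS] applies.

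**(F4)** (Elliptic regularity; see [ST, §2].) If $\partial_\nu u=0$, then $\|u-\bar u\|_{W^{2,s}}\le C_s\|\Delta u\|_s$ for $1<s<\infty$. Uniformly bounded solutions of $(P_p)$ with $p$ near $p_*$ are precompact in $C^{2,\gamma}(\overline\Omega)$. We also use the Brezis–Kato estimate in this form: if weak Neumann solutions of $-\Delta u_n=g_n$ converge strongly in $H^1$ and $|g_n|\le C(|u_n|+|u_n|^{p_*})$, then a subsequence is bounded in $L^\infty$.

Let $F\in C^1(\mathbb R)$ be even and strictly convex, with $f=F'$ satisfying $|f(t)|\le C(1+|t|^{p_*})$. Put $\Psi(v)=\min_t\int F(v-t)$. The minimizing translate $z=v-t$ is unique, depends continuously on $v\in H^1$, and satisfies $\int f(z)=0$. By convexity,
$$0\le\Psi(v+\varphi)-\Psi(v)-\int f(z)\varphi\le\int\big(F(z+\varphi)-F(z)-f(z)\varphi\big).$$
Hence $\Psi\in C^1(H^1)$ and
$$\Psi'(v)\varphi=\int f(z)\varphi. \tag{2.1}$$

In particular, a minimizer of $Q_p$ becomes a solution of $(P_p)$ after subtracting a constant and rescaling. Conversely, a nontrivial solution has $\int|u|^{p-1}u=0$ and $E(u)=\int|u|^{p+1}$. Therefore, for $1<p\le p_*$,
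$$E(u)=Q_p(u)^{\frac{p+1}{p-1}}\ge\Lambda_p^{\frac{p+1}{p-1}}, \tag{2.2}$$
and some solution gives equality if and only if $\Lambda_p$ is attained. By compactness of the embedding, this holds for $p<p_*$. Hölder's inequality and the pointwise convergence $Q_p\to Q$ give $\Lambda_p\to\Lambda$. Thus
$$\lim_{p\nearrow p_*}E_p=\Lambda^{N/2}. \tag{2.3}$$

We write $\kappa(v)$ for the optimal constant in the definition of $Q(v)$, and
$$\mathcal M=\{v\in H^1(\Omega):\bar v=0,\ E(v)=1\}.$$

## 3. Two opposite bubbles

**Lemma 4.** Let $N=3$. For small $\varepsilon>0$ there are $\phi_1,\phi_2\ge0$ with disjoint supports and $\|\phi_i\|_6=1$ such that
$$\max\{Q(a\phi_1-b\phi_2):a,b\ge0,\ a^6+b^6=1\}<S .$$
Moreover, $Q(\phi_i)\le\Sigma+o(1)$ and $\kappa(\phi_i)\to0$ as $\varepsilon\to0$.

*Proof.* The mean curvature $H$ is positive near a point where $\partial\Omega$ touches an enclosing sphere. Choose distinct $\xi_1,\xi_2\in\partial\Omega$ with $H(\xi_i)>0$. Let $\tilde\phi_i$ be $U_\varepsilon(\cdot-\xi_i)$ times a fixed radial cutoff about $\xi_i$, with disjoint supports.

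The area of $\Omega\cap\partial B_r(\xi_i)$ is $2\pi r^2-\pi H(\xi_i)r^3+O(r^4)$. Integrating in $r$ gives
$$E(\tilde\phi_i)=A-3\pi H(\xi_i)\varepsilon|\log\varepsilon|+O(\varepsilon),$$
$$\int\tilde\phi_i^6=A+O(\varepsilon),\qquad \int\tilde\phi_i^5=m\varepsilon^{1/2}+O(\varepsilon^{3/2}).$$
Put $\phi_i=\tilde\phi_i/\|\tilde\phi_i\|_6$, $w=a\phi_1-b\phi_2$ and $d=|a-b|\le1$. Then
$$\int w^6=1,\qquad\Big|\int w^5\Big|\le C\varepsilon^{1/2}(d+\varepsilon),\qquad E(w)\le\Sigma(1-c\varepsilon|\log\varepsilon|)(a^2+b^2).$$
Since $a+b\ge a^2+b^2\ge1$,
$$(a^2+b^2)^3=4-3(a^2+b^2)(a^2-b^2)^2\le4-3d^2 .$$

By strict convexity and homogeneity, $(s-t)^6\ge s^6-6ts^5+ct^6$ for all $s,t\in\mathbb R$. This gives $|\kappa(w)|^5\le C|\int w^5|\to0$. It also gives
$$\min_t\int(w-t)^6\ge1-C\varepsilon^{3/5}(d+\varepsilon)^{6/5}\ge1-\tfrac34d^2-C\varepsilon^{3/2},$$
where the last step is Young's inequality. The first of these bounds yields $Q(\phi_i)\le\Sigma+o(1)$. The second yields
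$$Q(w)^3\le4\Sigma^3(1-c\varepsilon|\log\varepsilon|)(1+C\varepsilon^{3/2})<4\Sigma^3=S^3 .\qquad\square$$

By Lemma 4 and (F2), $\Lambda\le\Sigma$ for every $N\ge3$.

## 4. Minimizing and Palais–Smale sequences

**Lemma 5.** Let $v_n\in\mathcal M$ and $Q(v_n)\to\Lambda$. Along a subsequence, either $v_n$ converges strongly to a minimizer, or $\Lambda=\Sigma$, $v_n\rightharpoonup0$ and $\kappa(v_n)\to0$.

*Proof.* We may assume $z_n=v_n-\kappa(v_n)\rightharpoonup z$. The convergence is strong in $L^{p_*}$, so $\int|z|^{p_*-1}z=0$. Let $t=\lim(\|z\|_{2^*}/\|z_n\|_{2^*})^{2^*}$. By the Brezis–Lieb lemma and (F1),
$$1=E(z)+\lim E(z_n-z)\ge t^{2/2^*}+\frac\Sigma\Lambda(1-t)^{2/2^*}.$$
Since $\Lambda\le\Sigma$, either $t=1$ and the convergence is strong, or $t=0$ and $\Lambda=\Sigma$. $\square$

A *PS sequence at level $\ell$* is a bounded sequence in $H^1(\Omega)$ such that $E(u_n)\to\ell$ and, uniformly in $\varphi\in H^1(\Omega)$,
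$$\int\big(\nabla u_n\cdot\nabla\varphi-|u_n|^{p_*-1}u_n\varphi\big)=o(1)\|\varphi\|_{H^1}.$$
Call $\ell$ *admissible* if $\ell<A$, or if $N=3$, $\Lambda=\Sigma$ and $\ell<2A$.

**Lemma 6.** A PS sequence at an admissible level $\ell\ne A$ has a strongly convergent subsequence.

*Proof.* By (F1),
$$w_n\rightharpoonup0,\quad E(w_n)\to b,\quad \int|w_n|^{2^*}\to b\quad\Longrightarrow\quad b=0\ \text{ or }\ b\ge A. \tag{4.1}$$
Suppose $u_n\rightharpoonup u$ but not strongly. Then $u$ is a solution. By Brezis–Lieb, (4.1) applies to $u_n-u$ and gives $\ell\ge E(u)+A$. So $N=3$, $\Lambda=\Sigma$ and $\ell<2A$. By (2.2) nontrivial solutions have energy at least $A$, hence $u=0$. We show that $\ell=A$, contrary to the hypothesis.

Choose $r_n$ with
$$\max_{x\in\overline\Omega}\int_{\Omega\cap B_{r_n}(x)}u_n^6=A/2 .$$
A covering argument gives $y_n\in\overline\Omega$ with $\int_{\Omega\cap B_{r_n/2}(y_n)}u_n^6\ge c$. Let $\chi_n$ be a cutoff equal to $1$ on this ball, supported in $B_{r_n}(y_n)$, with $|\nabla\chi_n|\le C/r_n$. The functions $\chi_n^2u_n$ are bounded in $H^1$. Testing with them gives
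$$\Sigma\|\chi_nu_n\|_6^2\le E(\chi_nu_n)+o(1)\le(A/2)^{2/3}\|\chi_nu_n\|_6^2+\int u_n^2|\nabla\chi_n|^2+o(1).$$
Since $(A/2)^{2/3}<\Sigma$,
$$r_n^{-2}\int_{\Omega\cap B_{r_n}(y_n)}u_n^2\ge c. \tag{4.2}$$
In particular $r_n\to0$.

Extend $u_n$ boundedly to $H^1(\mathbb R^3)$. Along a subsequence, $r_n^{1/2}u_n(y_n+r_n\cdot)$ converges to some $V$ weakly in $D^{1,2}(\mathbb R^3)$, in $L^2_{\rm loc}$, and a.e. The domains $(\Omega-y_n)/r_n$ converge to $D$, which is $\mathbb R^3$ or a half-space. On $D$, the function $V$ is nonzero by (4.2) and solves the limiting Neumann problem with energy at most $\ell$. By (F3), $\int_D|\nabla V|^2=\int_DV^6=A$.

Put $w_n=u_n-r_n^{-1/2}V((\cdot-y_n)/r_n)$. Then $w_n\rightharpoonup0$. In the rescaled variables, weak convergence and Brezis–Lieb give $E(w_n)\to\ell-A$ and $\int w_n^6\to\ell-A$. Since $\ell-A<A$, (4.1) forces $\ell=A$. $\square$

## 5. Slightly supercritical solutions

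For $p>p_*$ a very high peak has little energy. We must exclude such peaks before using the critical theory.

**Proposition 7.** Let $p_n\ge p_*$, $p_n\to p_*$, and let $u_n\neq0$ solve $(P_{p_n})$ with $E(u_n)\le C$. Then
$$\limsup\|u_n\|_\infty^{\,p_n-p_*}\le1 .$$
Consequently, if $E(u_n)\to\ell$, then $(u_n)$ is a PS sequence at level $\ell$.

*Proof.* The first assertion gives
$$\big||u_n|^{p_n-1}u_n-|u_n|^{p_*-1}u_n\big|\le o(1)(1+|u_n|^{p_*}),$$
which implies the second.

Drop the index $n$, and put $M=\|u\|_\infty$, $\alpha=\frac2{p-1}$ and $\sigma=N-2-2\alpha$. Then $\sigma\to0$ and $\sigma/\alpha=\frac{N-2}2(p-p_*)$. If the first assertion fails, then along a subsequence $\sigma>0$ and
$$M^{-\sigma/\alpha}\le\theta\quad\text{for a fixed }\theta\in(0,1). \tag{5.1}$$

We may assume that the maximum points of $|u|$ converge. If the limit lies on $\partial\Omega$, pass to Fermi coordinates and reflect evenly. In either case translate the maximum point to $0$. In a fixed ball about $0$, the function $u$ is then a $C^2$ solution of
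$$-\operatorname{div}(a\nabla u)=b|u|^{p-1}u,\qquad b=\sqrt{\det g},\quad a=b\,g^{-1}.$$
Here $g$ is uniformly Lipschitz and $\frac12I\le g\le2I$. For $y$ near $0$ put
$$e_y=|\nabla u|^2+|u|^{p+1}+\frac{u^2}{|x-y|^2}.$$
By Hardy's inequality, $\int e_y\le C$.

**Step 1: a peak forces energy at all larger scales.** Call $y$ a *peak of scale $\varepsilon$* if $|u(y)|=\varepsilon^{-\alpha}$ and $|u|\le2^\alpha\varepsilon^{-\alpha}$ on $B_\varepsilon(y)$. We claim that there is a fixed $r_1>0$ such that, for a peak and $\varepsilon\le r\le s\le r_1$,
$$\int_{B_{2s}(y)\setminus B_{r/2}(y)}e_y\ge c(s^\sigma-r^\sigma)-Cs,\qquad \int_{B_{2s}(y)}e_y\ge cs^\sigma-Cs. \tag{5.2}$$

In this step, make an affine change of variables so that $y=0$ and $g(0)=I$. It distorts lengths by a factor at most $\sqrt2$. Write $e=e_y$ and set
$$\mathcal L=\tfrac12a\nabla u\cdot\nabla u-\frac{b|u|^{p+1}}{p+1},\qquad K(r)=\int_{B_r}\mathcal L,\qquad Z=x\cdot\nabla u+\alpha u .$$
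Since $\alpha(p+1)=2+2\alpha$,
$$a\nabla u\cdot\nabla Z-b|u|^{p-1}uZ=x\cdot\nabla\mathcal L+(2+2\alpha)\mathcal L+O(|x|e).$$
Integrate over $B_r$ and use the equation:
$$rK'-\sigma K=\int_{\partial B_r}u_rZ+O(R(r)),\qquad R(r)=r+r^2\int_{\partial B_r}e. \tag{5.3}$$
Define $W(r)=r^{-\sigma}K(r)+\frac\alpha2r^{-\sigma-1}\int_{\partial B_r}u^2$. Then $W(0+)=0$, and (5.3) gives
$$W'(r)=r^{-\sigma-2}\int_{\partial B_r}Z^2+O(r^{-\sigma-1}R(r)).$$
Because $\int e\le C$,
$$W(r)\ge\int_{B_r}|x|^{-\sigma-2}Z^2-Cr^{1-\sigma}.$$

Rescaled gradient estimates give $|\nabla u|\le C\varepsilon^{-\alpha-1}$ on $B_{\varepsilon/4}$. Hence $|u|,|Z|\ge c\varepsilon^{-\alpha}$ on $B_{c\varepsilon}$. Since $N-\sigma-2-2\alpha=0$, it follows that $W\ge c$ on $[\varepsilon,r_1]$ for a small fixed $r_1$.

On the other hand, (5.3) gives $\sigma r^\sigma W(r)\le Cr\big(1+\int_{\partial B_r}e\big)$. Therefore
$$1+\int_{\partial B_r}e\ge c\,\sigma r^{\sigma-1}\qquad(\varepsilon\le r\le r_1).$$
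Integration gives the first inequality in (5.2). For the second, take $r=\varepsilon$ and add $\int_{B_{c\varepsilon}}|u|^{p+1}\ge c\varepsilon^\sigma$.

**Step 2: a pointwise bound on a long annulus.** For an interval $J$ let $\mathcal A(J)=\{x:|x|^\sigma\in J\}$. Divide $[\theta,\frac{1+\theta}2]$ into $k$ equal intervals, with $k$ large and independent of $n$. Along a subsequence one of them, $J$, satisfies
$$\int_{\mathcal A(J)}e_0\le C/k .$$
The outer radius of $\mathcal A(J)$ tends to $0$. Fix nonempty open intervals $J''\Subset J'\Subset\operatorname{int}J$. We claim that for large $n$,
$$|u(z)|\le(8/|z|)^\alpha\quad\text{on }\mathcal A(J'). \tag{5.4}$$

Suppose this fails at $z$, and put $\rho=|z|/4$. Let $y$ maximize $(\rho-|y-z|)^\alpha|u(y)|$ on $\overline{B_\rho(z)}$. Then $|u(y)|^{-1/\alpha}<\frac12(\rho-|y-z|)$, so $y$ is a peak of scale less than $\rho$. For large $n$ we have $B_{2\rho}(y)\subset\{\rho\le|x|\le7\rho\}\subset\mathcal A(J)$. By (5.2) and Hardy's inequality on a ball,
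$$c\theta-o(1)\le\int_{B_{2\rho}(y)}e_y\le C\int_{B_{2\rho}(y)}\big(|\nabla u|^2+|u|^{p+1}+\rho^{-2}u^2\big)\le C/k .$$
This is false for large $k$, which proves (5.4).

**Step 3: the middle of the annulus carries no energy.** We have $(p-1)N/2=p+1+\sigma/\alpha$. By (5.4), $|u|^{\sigma/\alpha}\le2/\theta$ on $\mathcal A(J')$. Hence
$$\int_{\mathcal A(J')}|u|^{(p-1)N/2}\le C/(k\theta).$$
Let $\chi=\zeta(|x|^\sigma)$, where $\zeta\in C_c^\infty(J')$ equals $1$ near $\overline{J''}$. Then $|\nabla\chi|\le C_k\sigma/|x|$. Testing the equation with $\chi^2u$ gives
$$c\int|\nabla(\chi u)|^2\le\int|u|^{p-1}(\chi u)^2+C_k\sigma^2 .$$
For large $k$, Hölder's and Sobolev's inequalities absorb the first term on the right. So both integrals tend to $0$. With Hardy's inequality we get $\int_{\{\chi=1\}}e_0\to0$.

By (5.1), the origin is a peak whose scale satisfies $\varepsilon^\sigma\le\theta$. So (5.2) gives $\liminf\int_{\{\chi=1\}}e_0\ge c|J''|>0$, a contradiction. $\square$

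## 6. One-bubble blow-up in dimension three

**Proposition 8.** Let $N=3$ and $p_n\to5$. Let $u_n$ solve $(P_{p_n})$ with $M_n=\|u_n\|_\infty\to\infty$ and $\limsup E(u_n)\le A$. Put $\varepsilon_n=M_n^{-(p_n-1)/2}$. Then there are $\xi_n\in\partial\Omega$ such that, up to sign, $u_n-U_{\varepsilon_n}(\cdot-\xi_n)\to0$ in $H^1$. Moreover,
$$(5-p_n)M_n^{6/5}\to\frac{32}\pi\Big(\frac m{|\Omega|}\Big)^{1/5}.$$
In particular, $p_n<5$ for large $n$.

*Proof.* It suffices to argue along subsequences. We drop $n$ and assume $u(x_0)=M$.

**Step 1: the profile.** The functions $M^{-1}u(x_0+\varepsilon\,\cdot)$ are bounded by $1$. Their Dirichlet and $L^{p+1}$ integrals equal $M^{(p-5)/2}E(u)$. Also $\limsup M^{p-5}\le1$: this is trivial for $p\le5$ and follows from Proposition 7 otherwise.

By elliptic estimates the rescaled functions converge locally in $C^1$ to a solution $V$ as in (F3), with energy at most $A$ and $V(0)=\max|V|=1$. So $V=U$ on a half-space whose boundary contains $0$, and it carries all the available energy. Let $\xi\in\partial\Omega$ be nearest to $x_0$. Then
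$$M^{p-5}\to1,\qquad \varepsilon M^2\to1,\qquad E(u)\to A,\qquad u-U_\varepsilon(\cdot-\xi)\to0\text{ in }H^1 .$$

Put $w=u-\bar u$ and $O_R=\Omega\setminus B_{R\varepsilon}(\xi)$. We have $\bar u\to0$, $\|w\|_{7/2}\to0$, and
$$\lim_{R\to\infty}\limsup_{n\to\infty}\|w\|_{L^6(O_R)}=0. \tag{6.1}$$
Treating $|u|\ge M^{-1}$ and $|u|<M^{-1}$ separately, we get the uniform bounds
$$\big||u|^{p-1}u-u^5\big|\le o(1)|u|^5+C\varepsilon^2,\qquad\big||u|^{p+1}-u^6\big|\le o(1)u^6+C\varepsilon^2. \tag{6.2}$$

**Step 2: the mean.** Combine $\int|u|^{p-1}u=0$ with (6.2) and $|u^5-\bar u^5|\le\frac12|\bar u|^5+C|w|^5$. With Hölder's inequality this gives
$$|\bar u|^5\le C\int|w|^5+C\varepsilon^2\le C\|w\|_{7/2}^{7/5}\|w\|_6^{18/5}+C\varepsilon^2. \tag{6.3}$$
By (F4) and the embedding $W^{2,21/20}\subset L^{7/2}$,
$$\|w\|_{7/2}\le C\big\||u|^p\big\|_{21/20}\le C_R\varepsilon^{5/14}+C\|w\|_{L^6(O_R)}^4\|w\|_{7/2}+C|\bar u|^5 .$$
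For large fixed $R$, (6.1) and (6.3) let us absorb the last two terms. Thus
$$\|w\|_{7/2}\le C\varepsilon^{5/14},\qquad|\bar u|\le C\varepsilon^{1/10}. \tag{6.4}$$

Hölder's inequality now gives $\int w^4\le C\varepsilon$ and $\int_{O_R}|w|^5\le C\varepsilon^{1/2}\|w\|_{L^6(O_R)}^{18/5}$. By Step 1, $\int w^5=(m+o(1))\varepsilon^{1/2}$. The mixed terms in $\int(w+\bar u)^5$ are bounded by
$$C\int(|\bar u|w^4+\bar u^4|w|)=o(\varepsilon^{1/2}).$$
Also $\int u^5=o(\varepsilon^{1/2})$ by (6.2). Hence
$$|\Omega|\,\bar u^5=-(m+o(1))\,\varepsilon^{1/2}. \tag{6.5}$$

**Step 3: a weighted estimate.** Let $\rho=\varepsilon+|x-\xi|$. Since $\rho^{-1}$ is bounded in $L^{7/3}$, (6.4) gives $\int w^2/\rho\le C\varepsilon^{5/7}$. Testing the equation with $\rho w$ gives
$$E(\rho^{1/2}w)=\int\rho w|u|^{p-1}u+\frac14\int\frac{w^2}\rho\le C\int\rho w^6+C\varepsilon^{5/7}.$$
By Hölder's and Sobolev's inequalities,
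$$\int\rho w^6\le C_R\varepsilon+C\|w\|_{L^6(O_R)}^4\big(E(\rho^{1/2}w)+\|w\|_2^2\big).$$
Absorbing once more, we obtain
$$\int\rho\,(|\nabla u|^2+w^6)\le C\varepsilon^{5/7}=o(\varepsilon^{3/5}). \tag{6.6}$$

**Step 4: the Pohozaev identity.** Take a chart centered at $\xi$ that flattens the boundary, and transport a cutoff of the radial vector field to $\overline\Omega$. This gives a field $X$, uniformly bounded in $C^2$, tangent to $\partial\Omega$, with $DX=I+O(\rho)$. Note that $\int\operatorname{div}X=0$. Multiplying the equation by $X\cdot\nabla u$ gives
$$\int\Big(DX\,\nabla u\cdot\nabla u-\frac{\operatorname{div}X}2|\nabla u|^2+\frac{\operatorname{div}X}{p+1}|u|^{p+1}\Big)=0 .$$
By $E(u)=\int|u|^{p+1}$ and (6.6),
$$\frac{5-p}2E(u)=\int(3-\operatorname{div}X)|u|^{p+1}+o(\varepsilon^{3/5}).$$

For each $\eta>0$ and large $n$, (6.2) gives $\big||u|^{p+1}-\bar u^6\big|\le\eta\bar u^6+C_\eta w^6+C\varepsilon^2$. Also $|3-\operatorname{div}X|\le C\rho$. By (6.4) and (6.6), the last integral equals $3|\Omega|\bar u^6+o(\varepsilon^{3/5})$. Now (6.5) gives
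$$5-p=\Big(\frac{6m}A+o(1)\Big)\Big(\frac m{|\Omega|}\Big)^{1/5}\varepsilon^{3/5}.$$
Since $6m/A=32/\pi$ and $\varepsilon M^2\to1$, the proof is complete. $\square$

**Corollary 9.** Let $N\ge3$ and let $\ell$ be admissible. There are $\delta,C>0$ such that every nontrivial solution with $p\in[p_*,p_*+\delta]$ and $E(u)\le\ell$ satisfies $C^{-1}\le\|u\|_\infty\le C$.

*Proof.* Let $\mu_1$ be the first positive Neumann eigenvalue. The lower bound follows from
$$\mu_1\|u-\bar u\|_2^2\le E(u)=\int(|u|^{p-1}u-|\bar u|^{p-1}\bar u)(u-\bar u)\le p\|u\|_\infty^{p-1}\|u-\bar u\|_2^2 .$$

If the upper bound fails, there are solutions with $p_n\ge p_*$, $p_n\to p_*$, $\|u_n\|_\infty\to\infty$ and $E(u_n)\to\ell'\le\ell$. By Proposition 7 they form a PS sequence, and $|u_n|^{p_n}\le C|u_n|^{p_*}$. By (F4), no subsequence converges strongly. Lemma 6 gives $\ell'=A$, so $N=3$. Proposition 8 then gives $p_n<5$, a contradiction. $\square$

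## 7. Proofs of Theorems 1 and 2

### 7.1. The variational level

If $\Lambda$ is attained, put $\lambda=\Lambda$. By (F2), $\lambda^{N/2}$ is admissible.

Suppose $\Lambda$ is not attained. Then $\Lambda=\Sigma$ by Lemma 5, and $N=3$ by (F2). For nonconstant $v$, put $z=v-\kappa(v)$ and
$$\tau(v)=\frac{\|z^+\|_6^6-\|z^-\|_6^6}{\|z\|_6^6}.$$
The function $\tau$ is continuous. Both $\tau$ and $Q$ are invariant under adding constants and multiplying by positive numbers. We claim that
$$\lambda_0:=\inf\{Q(v):\tau(v)=0\}>\Sigma .$$
Otherwise Lemma 5 gives a minimizing sequence $v_n\in\mathcal M$ with $\tau(v_n)=0$ and $z_n\rightharpoonup0$. Applying (F1) to $z_n^+$ and $z_n^-$ gives $\liminf Q(v_n)\ge2^{2/3}\Sigma$, a contradiction.

Fix $\varepsilon$ in Lemma 4 so small that $Q(\phi_i)<\lambda_0$ and $\tau(\phi_1)>0>\tau(-\phi_2)$. Let $v_+,v_-\in\mathcal M$ be the normalizations of $\phi_1,-\phi_2$. Let $\Gamma$ be the set of paths in $\mathcal M$ joining them, and put
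$$\lambda=\inf_{h\in\Gamma}\max_sQ(h(s)).$$
Every path meets $\{\tau=0\}$. Together with Lemma 4, this gives
$$Q(v_\pm)<\lambda_0\le\lambda<S. \tag{7.1}$$
Thus $\lambda^{3/2}\in(A,2A)$ is admissible.

### 7.2. Existence of solutions

**Proposition 10.** In both cases, $E_{p_*}\le\lambda^{N/2}$ and $\limsup_{p\searrow p_*}E_p\le\lambda^{N/2}$.

*Proof.* For $p\in(p_*,p_*+1)$ let $T_p=1/(p-p_*)$ and
$$f_p(t)=|t|^{p_*-1}t\,\min\{|t|,T_p\}^{p-p_*}.$$
Put $T_{p_*}=\infty$ and $f_{p_*}(t)=|t|^{p_*-1}t$. As $p\to p_*$,
$$|f_p(t)|\le C|t|^{p_*},\qquad|f_p(t)-f_{p_*}(t)|\le o(1)(1+|t|^{p_*}). \tag{7.2}$$
Let $F_p(t)=\int_0^tf_p$ and $\Psi_p(v)=\min_t\int F_p(v-t)$. On $\mathcal M$ the optimal constants are bounded uniformly in $p$. Hence
$$\Psi_p\to\Psi_{p_*}=\tfrac1{2^*}Q^{-2^*/2}\quad\text{uniformly on }\mathcal M .$$
Put $\beta=\frac1{2^*}\lambda^{-2^*/2}$.

**Step 1: almost critical points.** For each $p\ge p_*$ close to $p_*$, we find $v_k\in\mathcal M$ with
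$$\Psi_p(v_k)\to\beta_p,\qquad d(\Psi_p|_{\mathcal M})(v_k)\to0,$$
where $\beta_p\to\beta_{p_*}=\beta$ as $p\to p_*$.

If $\Lambda$ is not attained, let $\beta_p=\sup_{h\in\Gamma}\min_s\Psi_p(h(s))$. By (7.1), $\beta_p<\Psi_p(v_\pm)$ for $p$ close to $p_*$. The mountain pass principle on $\mathcal M$, without a compactness assumption [G], provides the sequence.

If $\Lambda$ is attained, its minimizers in $\mathcal M$ form a compact set, by (2.2) and Corollary 9. Choose $\eta>0$ such that all of them satisfy $\|v\|_2\ge2\eta$. By Lemma 5,
$$\sup\{\Psi_{p_*}(v):v\in\mathcal M,\ \|v\|_2=\eta\}<\beta .$$
Let $\beta_p$ be the supremum of $\Psi_p$ on $\{v\in\mathcal M:\|v\|_2\ge\eta\}$. For $p$ close to $p_*$, almost maximizers satisfy $\|v\|_2>\eta$. Ekeland's principle provides the sequence, with $\|v_k\|_2>\eta$.

**Step 2: weak limits.** Let $z_k$ be the optimal translate of $v_k$ for $\Psi_p$, and $\mu_k=\int f_p(z_k)z_k$. By (2.1),
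$$\mu_k\int\nabla z_k\cdot\nabla\varphi-\int f_p(z_k)\varphi=o(1)\|\varphi\|_{H^1}. \tag{7.3}$$
This holds for all $\varphi\in H^1$, because $\int f_p(z_k)=0$. Along a subsequence, $z_k\rightharpoonup z^p$ and $\mu_k\to\mu^p$. Then $E(z^p)\le1$, and $-\mu^p\Delta z^p=f_p(z^p)$ weakly with the Neumann condition.

**Step 3: the limits are nontrivial and bounded.** Take any $p_n\ge p_*$ with $p_n\to p_*$; the constant sequence is allowed. For each $n$, choose a term $\tilde v_n$ of the sequence belonging to $p_n$, with translate $\tilde z_n$ and multiplier $\tilde\mu_n$. Take it so far out that the error in (7.3) and the quantities
$$\|\tilde z_n-z^{p_n}\|_2,\qquad|\tilde\mu_n-\mu^{p_n}|,\qquad|\Psi_{p_n}(\tilde v_n)-\beta_{p_n}|$$
are all at most $1/n$. By (7.2), $Q(\tilde v_n)\to\lambda$ and $\mu^{p_n}\to\lambda^{-2^*/2}$. Moreover, $\lambda^{N/4}\tilde z_n$ is a PS sequence at level $\lambda^{N/2}$.

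A subsequence of $\tilde z_n$ converges strongly to some $z$ with $E(z)=1$. This follows from Lemma 6 if $\Lambda$ is not attained, and from Lemma 5 and $\|\tilde v_n\|_2\ge\eta$ if it is. Then $z^{p_n}\rightharpoonup z$ and $E(z^{p_n})\le1$, so $z^{p_n}\to z$ strongly as well.

By (F4), a subsequence of $z^{p_n}$ is bounded in $L^\infty$, hence eventually bounded by $T_{p_n}$. So $(\mu^{p_n})^{-1/(p_n-1)}z^{p_n}$ is a nontrivial solution of $(P_{p_n})$, and its energy tends to $\lambda^{N/2}$. Since $(p_n)$ was arbitrary, the proposition follows. $\square$

### 7.3. Proof of Theorem 1

Choose an admissible $\ell>\lambda^{N/2}$. For small $\delta$ and $p\in[p_*,p_*+\delta]$, consider the set of nontrivial solutions with $E\le\ell$. It is nonempty by Proposition 10. By Corollary 9 and (F4), it is compact in $C^{2,\gamma}(\overline\Omega)$ and bounded uniformly in $p$. So $E$ attains its minimum there, and that minimum is $E_p$. For $N=3$ we have $E_5\le\lambda^{3/2}<2A$. $\square$

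### 7.4. Proof of Theorem 2

(a) By (2.2), $E_{p_*}=\Lambda^{N/2}$. As $p\searrow p_*$, Corollary 9 and Proposition 10 show that $u_p$ converges along subsequences to a nontrivial solution with energy at most $\Lambda^{N/2}$. This proves the assertions from the right.

Now let $p\nearrow p_*$. The energies converge by (2.3). Define $\theta$ by $\frac1{p+1}=\frac\theta2+\frac{1-\theta}{2^*}$, so that $\theta$ is comparable to $p_*-p$. A minimizer of $Q$ is bounded, and using it as a test function gives $\Lambda_p\le\Lambda+C\theta$. With $z=u_p-\kappa(u_p)$, interpolation gives
$$\Lambda\le Q(u_p)\le\Lambda_p\frac{\|z\|_{p+1}^2}{\|z\|_{2^*}^2}\le(\Lambda+C\theta)\Big(\frac{\|z\|_2}{\|z\|_{2^*}}\Big)^{2\theta}.$$
Hence $Q(u_p)\to\Lambda$ and $\|z\|_2\ge c\|z\|_{2^*}$. This excludes the second alternative of Lemma 5 for the normalizations of $u_p$. So $u_p$ converges strongly in $H^1$ along subsequences, and then in $C^{2,\gamma}$ by (F4).

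(b) We saw in §7.1 that $N=3$ and $\Lambda=\Sigma$. By (2.3), $E_p\to A$ as $p\nearrow5$. By (2.2), every nontrivial solution of $(P_5)$ has energy greater than $A$. Theorem 1 therefore gives $A<E_5<2A$.

A uniformly bounded subsequence of $u_p$ would converge to a solution of energy $A$. Hence $\|u_p\|_\infty\to\infty$, and Proposition 8 gives the profile and (1.1). $\square$

## 8. The ball: proof of Theorem 3

For the ellipsoid with semiaxes $1,b,b$ we have $Q(x_1)=Cb^{4/3}<\Sigma$ when $b$ is small. Lemma 5 then shows that $\Lambda$ is attained.

By scale invariance, let $\Omega=B$ be the unit ball of $\mathbb R^3$. We prove that **every nontrivial solution of $(P_5)$ has $E(u)>A$.** Since $\Lambda\le\Sigma$, (2.2) then shows that $\Lambda$ is not attained. Lemma 5 gives $\Lambda=\Sigma=\frac34\pi^{4/3}$, which is the theorem.

We use two classical facts. First, among subsets of $B$ of volume $v$, the least relative perimeter $I(v)$ is achieved by a set cut off by a sphere or plane orthogonal to $\partial B$ [BS]. Second, the corresponding Pólya–Szegő inequality holds (see [MM]). It says that if $\psi\ge0$ is Lipschitz, its decreasing rearrangement $\psi^*$ is locally absolutely continuous on $(0,|B|)$ and
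$$\int_0^{|B|}I(v)^2\,|(\psi^*)'(v)|^2\,dv\le E(\psi). \tag{8.1}$$

**Step 1: the isoperimetric profile.** Parametrize the optimal sets by the polar angle $\theta\in(0,\pi)$ of their contact circle with $\partial B$. The cutting sphere has radius $|\tan\theta|$, and the first variation of area gives $dI=2\cot\theta\,dv$. Hence
$$I=\frac{2\pi\sin^2\theta}{1+\sin\theta},\qquad\frac{dv}{d\theta}=\frac{\pi\sin^2\theta\,(2+\sin\theta)}{(1+\sin\theta)^2},\qquad\frac{2\pi\,dv}{I^2}=\frac{2+\sin\theta}{2\sin^2\theta}\,d\theta .$$
Substituting $\cot\theta=\sinh t$, we obtain
$$I=\frac{2\pi}{\cosh t\,(1+\cosh t)},\qquad G(v):=2\pi\int_v^{|B|/2}I^{-2}=\sinh t+\frac t2 .$$
The function $G$ decreases from $+\infty$ to $-\infty$, and $G(|B|-v)=-G(v)$. For $a\in\mathbb R$ define
$$P(a)=\sup_{t\in\mathbb R}\frac{(\sinh t+t/2-a)_+^2}{\cosh t\,(1+\cosh t)} .$$

**Step 2: a Sobolev inequality depending on the support.** Let $\psi\ge0$ be Lipschitz with $|\{\psi>0\}|\le v_0$, where $0<v_0<|B|$. Put $a=G(v_0)$. We claim that
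$$\Sigma^3\int_B\psi^6\le P(a)^2E(\psi)^3. \tag{8.2}$$
For $0<v<v_0$ define $r\in(0,\infty)$ by $1/r=G(v)-a$, and set $h(r)=\psi^*(v)$. Then $h$ is bounded, $h(\infty)=0$, and $dv=\frac{I^2}{2\pi r^2}dr$. Also $\frac I{2\pi r^2}\le P(a)$. Therefore, by (8.1),
$$\int_0^\infty h'^2\,2\pi r^2dr\le E(\psi),\qquad\int_B\psi^6\le P(a)^2\int_0^\infty h^6\,2\pi r^2dr .$$
The sharp Sobolev inequality in $\mathbb R^3$, applied to $h(|x|)$, gives (8.2).

**Step 3: the two nodal parts.** A nontrivial solution $u$ changes sign, and $E(u^\pm)=\int(u^\pm)^6$. Replacing $u$ by $-u$ if necessary, assume $v_0=|\{u>0\}|\le|B|/2$, so that $a=G(v_0)\ge0$. Apply (8.2) to $u^+$ with $v_0$, and to $u^-$ with $|B|-v_0$:
$$E(u)\ge A\Big(\frac1{P(a)}+\frac1{P(-a)}\Big).$$

The denominator in the definition of $P$ is at least $\cosh^2t$, and $\cosh t\ge\max\{\sinh t,e^t/2\}$. Hence
$$\sqrt{P(a)}\le1+\sup_t\,(t-2a)_+e^{-t}=1+e^{-1-2a}.$$
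That denominator is also at least $2$, so
$$\sqrt{P(-a)}\le\sqrt{P(0)}+\frac a{\sqrt2}\le1+e^{-1}+\frac a{\sqrt2}.$$
Since $(1+e^{-1})^2<2$ and $a\ge0$, these bounds give
$$P(a)<1+e^{-2a},\qquad P(-a)<2+2a+\tfrac12a^2\le1+e^{2a}.$$
Consequently,
$$E(u)>A\Big(\frac1{1+e^{-2a}}+\frac1{1+e^{2a}}\Big)=A.\qquad\square$$

## References

[AM] Adimurthi, G. Mancini, The Neumann problem for elliptic equations with critical nonlinearity, in *Nonlinear Analysis*, Scuola Norm. Sup., Pisa, 1991.

[BP] H. Brezis, L. A. Peletier, Asymptotics for elliptic equations involving critical growth, in *Partial Differential Equations and the Calculus of Variations*, Birkhäuser, 1989.

[BS] J. Bokowski, E. Sperner, Zerlegung konvexer Körper durch minimale Trennflächen, *J. Reine Angew. Math.* 311/312 (1979).

[CGS] L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, *Comm. Pure Appl. Math.* 42 (1989).

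[Ch] P. Cherrier, Meilleures constantes dans des inégalités relatives aux espaces de Sobolev, *Bull. Sci. Math.* 108 (1984).

[CK1] M. Comte, M. C. Knaap, Solutions of elliptic equations involving critical Sobolev exponents with Neumann boundary conditions, *Manuscripta Math.* 69 (1990).

[CK2] M. Comte, M. C. Knaap, Existence of solutions of elliptic equations involving critical Sobolev exponents with Neumann boundary condition in general domains, *Differential Integral Equations* 4 (1991).

[G] N. Ghoussoub, *Duality and Perturbation Methods in Critical Point Theory*, Cambridge Univ. Press, 1993.

[GW] P. Girão, T. Weth, The shape of extremal functions for Poincaré–Sobolev-type inequalities in a ball, *J. Funct. Anal.* 237 (2006).

[H] Z.-C. Han, Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 8 (1991).

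[L] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, *Rev. Mat. Iberoamericana* 1 (1985).

[MM] J. Martín, M. Milman, Pointwise symmetrization inequalities for Sobolev functions and applications, *Adv. Math.* 225 (2010).

[P] F. Pacard, Partial regularity for weak solutions of a nonlinear elliptic equation, *Manuscripta Math.* 79 (1993).

[PSaT] A. Pistoia, A. Saldaña, H. Tavares, Existence of solutions to a slightly supercritical pure Neumann problem, arXiv:2209.02113.

[PScT] A. Pistoia, D. Schiera, H. Tavares, Existence of solutions on the critical hyperbola for a pure Lane–Emden system with Neumann boundary conditions, *Int. Math. Res. Not.* (2024).

[SST] A. Saldaña, D. Schiera, H. Tavares, On least energy solutions to a pure Neumann Lane–Emden system: convergence, symmetry breaking, and multiplicity, arXiv:2412.09512.

[ST] A. Saldaña, H. Tavares, On the least-energy solutions of the pure Neumann Lane–Emden equation, *NoDEA* 29 (2022); arXiv:2101.07707.

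[St] M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, *Math. Z.* 187 (1984).

[W] X.-J. Wang, Neumann problems of semilinear elliptic equations involving critical Sobolev exponents, *J. Differential Equations* 93 (1991).
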